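# Tree-Valued Heights and the Spectral Gap of Modulated Quantum Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the SU(2S+1)-invariant spin chains with interaction $-P^{(0)}$ and periodic couplings. For every $S\ge1$, a bound on the uniform susceptibility is shown to imply exponential decay of correlations and a spectral gap. The bound is verified for all couplings of the form $(J_0,J_1,J_2,J_1)$. This three-parameter family is therefore gapped everywhere, and its transition is of first order along the whole transition surface. For general $S\ge 1$, a first-order transition was previously known only at the integrable point of constant couplings. The proof uses neither integrability nor self-duality. The spins describe a walk on a tree, and when the tree branches, the median of the walk is so immobile that the spin stiffness vanishes.

**Contents.** 1. Introduction. 2. The loop representation and the main results. 3. A complex gauge transformation. 4. Long loops and states of low energy. 5. The median of the walk. 6. Vanishing of the stiffness. 7. Decay of correlations and the order of the transition. Appendix I: Gaussian domination.

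## 1. Introduction

The ground states of certain antiferromagnetic chains are described by random planar loops, and the question is whether these loops are small. We consider spins of magnitude $S$ with

$$H=-\sum_x J_x e_x,\qquad e_x=nP^{(0)}_{x,x+1},\qquad n=2S+1,\tag{1.1}$$

where $P^{(0)}$ projects onto the singlet of two neighbours and the couplings $J_x>0$ are periodic.

Aizenman and Nachtergaele [3] related (1.1) to a random-cluster model with $q=n^2$. For constant couplings they proved that either translation symmetry is broken or $\sum_x|x\langle S^3_0S^3_x\rangle|=\infty$. For general couplings they derived a spectral gap from the assumption that cluster connectivities decay exponentially.

The case of constant couplings is now settled. Dimerization for $S\ge1$ was predicted from the exact solution [1,4,14], and proved for $S\ge8$ by Nachtergaele and Ueltschi [19]. Aizenman, Duminil-Copin and Warzel [2] proved it, with exponential decay, for all $S\ge1$, building on [8,9,21]. Staggered couplings are covered by [9], and $O(n)$-invariant extensions were treated for large $n$ in [5,6].

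The proofs that reach $S=1$ use the Bethe Ansatz or the spin-flip symmetry of an associated XXZ chain. For non-constant couplings that chain acquires a field proportional to $\sqrt{n^2-4}\,(J_x-J_{x-1})$, and both tools are lost. The following points are addressed here.

*1) The alternative of slow decay.* For $S\ge1$ and any period, a bounded uniform susceptibility forces exponential decay and a gap (Theorem 2.1). Such a chain therefore cannot be critical in the way the Heisenberg chain is. This replaces the decay assumption of [3] by one that also holds in the critical spin-1/2 chain.

*2) First-order transitions without an exact solution.* For the couplings $(J_0,J_1,J_2,J_1)$ the susceptibility bound follows from reflection positivity. We obtain, with no further hypothesis, a gap for all values of the parameters and phase coexistence on the entire transition surface (Theorem 2.2). When $J_0\ne J_2$, this surface is not located by duality. The case $J_0=J_1=J_2$ recovers the dimerization and decay results of [2].

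*3) The role of $S\ge1$.* The spins define a walk on the $n$-regular tree, which branches exactly when $S\ge1$. Measuring the height by a median of this walk, in place of its mean, makes the cost of a twist arbitrarily small. This is the new ingredient.

The conserved words behind the tree are known from the Temperley–Lieb and pair-flip models [7,18,22]. Complex rotations are due to McBryan and Spencer [17], and in the quantum setting see [15]. Lowering a stiffness by a corrector is the idea of Kipnis and Varadhan [13]. The plan of passing from vanishing stiffness to exponential decay parallels recent proofs for the classical $O(N)$ model [16,20], but none of their estimates is used.

We have not proved the susceptibility bound for other periodic patterns, so for those Theorem 2.1 remains a dichotomy. Our constants come from a compactness argument and are not explicit.

## 2. The loop representation and the main results

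### 2.1 Colours and loops

After a unitary transformation on the odd sites, the states are labelled by *colours* $c_x\in\{-S,\dots,S\}$, and

$$S^3_x=(-1)^xc_x,\qquad e_x=\sum_{\alpha,\alpha'}|\alpha,\alpha\rangle\langle\alpha',\alpha'|.\tag{2.1}$$

Bond $x$ is the pair $(x,x+1)$. A *move* at bond $x$ replaces two equal colours at its ends by another pair of equal colours. The moves give the off-diagonal elements of $H$, each equal to $-J_x$.

Fix an even period $p$ and a bound $\bar J\ge J_x$. Let $H_L$ be (1.1) on a ring of $L\in p\mathbb N$ sites, with ground state energy $E_L$.

By [3, Section 2], $\operatorname{Tr}e^{-\beta H_L}$ expands into configurations of *bars* on the space-time torus. Their law $\mu_{L,\beta}$ is a Poisson process of rate $J_x$ on bond $x$, reweighted by $n^{\#\text{loops}}$. A loop runs vertically along a site until it meets a bar, crosses it, and reverses direction. Given the bars, the loops have independent uniform colours. We write $|\gamma|$ for the vertical length of a loop $\gamma$, and orient loops upward on even sites and downward on odd sites.

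Let $\langle\,\cdot\,\rangle_{L,\beta}$ denote the normalized trace with operators inserted at given imaginary times. Let $\tau_x^\pm$ be the matrix unit taking $S^3_x=\mp S$ to $\pm S$. Along an oriented loop, $\tau^+$ changes the colour from $-S$ to $S$, and $\tau^-$ changes it back. Hence, for distinct space-time points $z_i$,

$$\Big\langle\prod_i\tau^{s_i}(z_i)\Big\rangle_{L,\beta}=\mu_{L,\beta}\Big[\prod_{\gamma\text{ meeting }\{z_i\}}\tfrac1n\,\mathbf 1[\text{the signs }s_i\text{ alternate along }\gamma]\Big].\tag{2.2}$$

In the same expansion, inserting $J_xe_x\,dt$ and integrating over $t$ amounts to summing over the bars on bond $x$.

Distances in space-time are in the maximum norm, and $B_r(z)$ is the corresponding ball.

### 2.2 The infinite-volume states

Call the strips over even bonds $A$-strips, and those over odd bonds $B$-strips. A bar cuts its own strip and joins the two adjacent ones. The loops are the boundaries of the resulting $A$- and $B$-clusters. We use the following facts, from [3, Sections 3, 4, 7, Appendix II] and the standard FKG theory of the random-cluster model [11, Chapters 4, 5].

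**(P1)** For open chains of even length, the limit $\beta\to\infty$ followed by the infinite-volume limit exists if the parity of the left endpoint is fixed. It yields ground states $\langle\cdot\rangle_{\rm even},\langle\cdot\rangle_{\rm odd}$ and ergodic loop measures $\mu_{\rm even},\mu_{\rm odd}$. The density of bars on bond $x$ is $J_x\langle e_x\rangle$.

**(P2)** Order the configurations so that $A$-connections are increasing. Then $\mu_{\rm even}\preceq\mu_{\rm odd}$, these being the monotone limits of the $B$-wired and $A$-wired measures. Both increase with the odd couplings and decrease with the even ones. They coincide if $\mu_{\rm odd}$ has no infinite $A$-cluster, or if $\mu_{\rm even}$ has no infinite $B$-cluster.

**(P3)** [3, Theorem 7.2] In either state, the truncated correlation of two local observables, placed at any imaginary times, is at most a constant times $\sum_{y,z}\min_{C=A,B}\operatorname{Prob}(y,z\text{ are in the same }C\text{-cluster})$. Here $y,z$ run over the smallest intervals containing the two supports, each site being replaced by the adjacent $C$-strip.

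### 2.3 Results

Divide the chain into cells $C_j=\{jp,\dots,jp+p-1\}$, and let $Q_j=\sum_{x\in C_j}S^3_x$. We say that the *susceptibility is bounded by $K$* if

$$H_L+\sum_jA_jQ_j\ \ge\ E_L-K\sum_jA_j^2\qquad\text{for all }L\in p\mathbb N\text{ and all real }(A_j).\tag{2.3}$$

Let $\mathcal E_r(z)$ be the event that some loop joins $B_1(z)$ to the complement of $B_r(z)$.

**Theorem 2.1.** *Let $S\ge1$, and let the couplings satisfy (2.3). There are $C,\xi<\infty$, depending only on $S,p,\bar J,K$, for which the following hold in both the even and the odd state.*

1. *$\operatorname{Prob}(\mathcal E_r(z))\le Ce^{-r/\xi}$ for all $z$ and $r$.*
2. *There is exactly one infinite cluster. Truncated correlations of local observables decay at rate at least $1/\xi$ in space and imaginary time, and the spectral gap is at least $1/\xi$.*
3. *If the couplings also have an odd period, the two states are distinct translates of each other.*

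**Theorem 2.2.** *Let $S\ge1$, and let the couplings repeat the pattern $(J_0,J_1,J_2,J_1)$ with arbitrary positive values.*

1. *The conclusions of Theorem 2.1 hold, with constants uniform on compact sets of parameters.*
2. *For each $J_0,J_2$ there is exactly one value $J_1=J_c$ at which the even and odd states differ. It lies in the closed interval between $J_0$ and $J_2$, and the ground state energy density is not differentiable in $J_1$ there.*

The restriction on $S$ is necessary: the gapless spin-1/2 Heisenberg chain satisfies (2.3), by Appendix I.

Until the proof of Theorem 2.2 we assume (2.3). All constants are uniform over couplings with the given $S,p,\bar J,K$. We take $L$ and $\beta$ to be large factorials, so that any fixed integer divides them.

## 3. A complex gauge transformation

This section bounds the expectation of many widely separated charged operators. The bound involves a local function $\Xi$, to be optimized later.

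### 3.1 The tree

Let $T$ be the $n$-regular tree, with edges coloured so that each colour occurs once at each vertex. Write $X\alpha$ for the neighbour of $X$ across the colour $\alpha$. A colour configuration defines a walk indexed by the bonds,

$$X_x=X_{x-1}c_x .$$

A move at bond $x$ displaces $X_x$ between two neighbours of $X_{x-1}=X_{x+1}$, and leaves every other $X_y$ in place. On the ring we use this walk only over short intervals.

Call vertices even or odd so that $X_x$ has the parity of $x$. Let $h$ be a function on $T$ that increases by $\alpha$ along each edge of colour $\alpha$, from its odd to its even end. Then $h(X_x)-h(X_{x-1})=S^3_x$. With $h_j=h(X_{jp-1})$ we have $Q_j=h_{j+1}-h_j$.

A *corrector* is a real function $\Xi$ of the colours $c_0,\dots,c_{\ell-1}$. Let $\Xi_j$ be its translate by $jp$, and put $\Theta_j=h_j+\Xi_j$. Given functions $f_j(t)$, define the diagonal operator

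$$G(t)=\sum_jf_jQ_j-\sum_jd_j\Xi_j,\qquad d_j=f_j-f_{j-1}.\tag{3.1}$$

Summation by parts shows that a move changes $G$ by

$$\Delta G=-\sum_jd_j\,\Delta\Theta_j.\tag{3.2}$$

The Hermitian part of $e^{-G}H_Le^{G}$ is $H_L$ with each off-diagonal element multiplied by $\cosh\Delta G$. A symmetric matrix with nonnegative entries is bounded by the diagonal matrix of its row sums. Thus, if $|\Delta G|\le1$ for all moves,

$$\operatorname{Re}\,e^{-G}H_Le^{G}\ \ge\ H_L-n\bar J\sum_x\ \max_{\text{moves at }x}(\Delta G)^2,\tag{3.3}$$

where the maximum is read as a function of the configuration, and is zero if there is no move.

### 3.2 The charge bound

A *charge* is an operator on two neighbouring sites that changes the total $S^3$ by $+2S$, or by $-2S$. We say that $\mathrm{CB}(D,\eta)$ holds if, for large $L,\beta$ and any charges $O_1,\dots,O_k$ inserted at mutual distances at least $D$,

$$\Big|\Big\langle\prod_iO_i\Big\rangle_{L,\beta}\Big|\le n^L\eta^k\prod_i\|O_i\|.\tag{3.4}$$

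Group the cells into *windows* $W=\{kN+1,\dots,kN+N\}$, $k\in\mathbb Z$, where $Np\ge\ell$. Let $R\ge4N$ be a multiple of $N$, and let $v\ge1$ and $\sigma>0$. Let $\chi$ equal $1$ on $[-1,1]$, vanish outside $[-2,2]$, and be linear in between. A *bump* centred at $(j_0,t_0)$, with $j_0\in N\mathbb Z$, is

$$f_j(t)=\pm\sigma\sum_{m=0}^{M-1}\chi\Big(\frac{j-j_0}{2^mR}\Big)\chi\Big(\frac{t-t_0}{2^mRv}\Big).\tag{3.5}$$

For a bump, $d_j$ is constant on each window, with $|d_j|\le\sigma/R$ and $|\dot d_j|\le\sigma/R^2$. Different values of $m$ contribute to $d$ at disjoint $j$, and to $\dot f$ at disjoint $t$. Therefore

$$\int\sum_jd_j^2\,dt\le8M\sigma^2v,\qquad\int\sum_j\dot f_j^2\,dt\le\frac{8M\sigma^2}{v},\qquad\int\sum_j|\dot d_j|\,dt\le4M\sigma.\tag{3.6}$$

**Lemma 3.1.** *Suppose that, whenever $f$ is a sum of bumps with disjoint supports,*

$$\dot G+\operatorname{Re}\,e^{-G}H_Le^{G}\ \ge\ E_L-\sum_j\big(\alpha_1d_j^2+\alpha_2\dot f_j^2+\alpha_3|\dot d_j|\big).\tag{3.7}$$

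*Then $\mathrm{CB}(D,\eta)$ holds with $D=2^{M+3}pRv$ and*

$$-\log\eta=M\big[2S\sigma-8\sigma^2(\alpha_1v+\alpha_2/v)-4\alpha_3\sigma\big].$$

**Proof.** Centre a bump at the time of each $O_i$, within $N$ cells of its position, with the sign of its charge. The supports are disjoint. Near $O_i$ the function $f$ is constant, and no $\Xi_j$ with $d_j\neq0$ involves the sites of $O_i$. Hence $e^{-G}O_ie^{G}=e^{-2S\sigma M}O_i$.

Conjugate every factor in the trace by $e^{G}$. Between insertions we obtain $U(t,s)=e^{-G(t)}e^{-(t-s)H_L}e^{G(s)}$, which satisfies

$$\partial_tU=-(\dot G+e^{-G}H_Le^{G})U .$$

So $\|U(t,s)\|$ is at most the exponential of minus the time integral of the right side of (3.7). Now use (3.6), the bound $|\operatorname{Tr}Y|\le n^L\|Y\|$, and $\operatorname{Tr}e^{-\beta H_L}\ge e^{-\beta E_L}$. ∎

**Corollary 3.2.** *For every $\eta>0$, $\mathrm{CB}(D,\eta)$ holds for some integer $D$.*

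**Proof.** Take $\Xi=0$, $N=v=1$, $R=4$ and $\sigma\le1/(2S)$. Only moves at the bonds $jp-1$ change $G$, and they do so by at most $2S|d_j|$. By (3.3) and (2.3), condition (3.7) holds with $\alpha_1=4S^2n\bar J$, $\alpha_2=K$ and $\alpha_3=0$. Choose $\sigma$ small and then $M$ large. ∎

This gives only a small power of $D$. In Section 6 we reach $\eta=o(D^{-2})$.

## 4. Long loops and states of low energy

Corollary 3.2 suffices to show that states of low energy look locally like systems of finite loops with independent colours. We turn this into an operator inequality.

**Proposition 4.1.** *For every $\delta>0$ there are $\Lambda,\lambda>0$ such that, for large $L,\beta$,*

$$\mu_{L,\beta}\Big[\exp\Big(\lambda\sum_{|\gamma|\ge\Lambda}|\gamma|\Big)\Big]\le n^Le^{\lambda\delta L\beta}.\tag{4.1}$$

**Proof.** Take $\mathrm{CB}(D,\eta)$ with $\eta=\delta/6$. Consider a translate of the grid $D\mathbb Z^2$, and let $k_\gamma$ count its points on $\gamma$. Sum (2.2) over all subsets of the grid and all signs. A loop with $k_\gamma\ge1$ contributes

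$$1+\tfrac2n\big(2^{k_\gamma-1}-1\big)\ \ge\ \max\{1,\,2^{k_\gamma}/n\}.$$

By (3.4) the sum is at most $n^L(1+2\eta)^{L\beta/D^2}$.

The mean of $k_\gamma$ over the translates of the grid is $|\gamma|/D^2$. Jensen's inequality gives

$$\mu_{L,\beta}\Big[\exp\sum_\gamma\big(D^{-2}|\gamma|\log2-\log n\big)_+\Big]\le n^Le^{2\eta L\beta/D^2}.$$

Take $\Lambda=2D^2\log_2n$ and $\lambda=(\log2)/(2D^2)$. ∎

Next consider the loops as seen on the line $t=0$. A *trace* is a partition $\pi$ of $\mathbb Z$ into finite sets of even size, again called loops, whose insides are pairwise nested or disjoint. The *inside* of a loop is the set of bonds with an odd number of its points on their left. Write $\pi(x)$ for the loop containing $x$.

For $\delta=\frac12,\frac13,\dots$, take $\Lambda$ from Proposition 4.1 applied to $\delta/(2p)$. Choose an integer $r=r(\delta)$ with $2(2n\bar J\Lambda)^r/r!\le\delta/2$. Let $\mathcal M$ be the set of $p$-periodic laws of traces for which

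$$\operatorname{Prob}\big(\pi(x)\not\subset[x-r(\delta),x+r(\delta)]\big)\le\delta\qquad\text{for all }x\text{ and all these }\delta.\tag{4.2}$$

Encode a trace by the sequence of finite sets $(\pi(x)-x)_x$. Condition (4.2) gives tightness and all the conditions are closed, so $\mathcal M$ is weakly compact.

For $\nu\in\mathcal M$ we colour the loops independently and uniformly. If $\psi$ is a *local function*, meaning a real function of finitely many colours, then $\nu(\psi)$ is continuous in $\nu$. Write $\psi_j$ for the translate of $\psi$ by $jp$.

**Proposition 4.2.** *Let $\Psi$ be a finite family of local functions, and let $\varepsilon>\max_{\psi\in\Psi,\,\nu\in\mathcal M}\nu(\psi)$. There is $a>0$ such that, for windows of any sufficiently large size $N$, any choice of $\psi^W\in\Psi$ and any weights $0\le u_W\le a$,*

$$\sum_Wu_W\sum_{j\in W}\big(\psi^W_j-\varepsilon\big)\ \le\ H_L-E_L.\tag{4.3}$$

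**Proof.** Fix $\varepsilon'<\varepsilon$ that still exceeds the maximum.

*1) The energy density.* Let $\mathfrak e(a)$ be the ground state energy per cell of $H-a\sum_j\psi_j$, for $\psi\in\Psi$. We claim that

$$\mathfrak e(a)\ge\mathfrak e(0)-a\varepsilon'\qquad\text{for all small }a>0.\tag{4.4}$$

Suppose this fails along a sequence $a_k\to0$, where the couplings may depend on $k$. Let $\nu_k$ be the coloured loop measure on a torus $(L_k,\beta_k)$, reweighted by $\exp(a_k\int\sum_j\psi_j\,dt)$. The logarithm of its partition function is convex in $a$. Hence we can choose $L_k,\beta_k\to\infty$ with $\nu_k(\psi)>\varepsilon'$.

The density of $\nu_k$ relative to the unweighted measure is at most $e^{2a_k\|\psi\|L_k\beta_k}$. Apply Jensen's inequality to (4.1), with $\delta/(2p)$ in place of $\delta$. The expected fraction of space-time on loops of length at least $\Lambda$ is then at most $\delta/(2p)+o(1)$. By periodicity, any given point lies on such a loop with probability at most $\delta/2+o(1)$.

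Suppose instead that the loop through $(x,0)$ is shorter than $\Lambda$ and passes $x+r$. Then the bonds $x,\dots,x+r-1$ carry bars at times $t_1,\dots,t_r$ with $\sum|t_i-t_{i-1}|<\Lambda$, where $t_0=0$. By Hölder's inequality for traces, the $r$-point density of bars under $\nu_k$ is at most $(n\bar J)^r$. This event therefore has probability at most $(2n\bar J\Lambda)^r/r!$. The same holds to the left.

So the time-zero partitions are tight, and their limit points satisfy (4.2). Loops of bounded extent are disjoint Jordan curves, so the limit points belong to $\mathcal M$.

Recolouring finitely many loops of bounded length changes the weight by a factor $e^{O(a_k)}$. The colours in the limit are therefore independent and uniform. We obtain $\nu\in\mathcal M$ with $\nu(\psi)\ge\varepsilon'$, a contradiction. This proves (4.4).

*2) Cutting the chain.* Fix $a$ satisfying (4.4) for all $\psi\in\Psi$. Let $H_W$ be the open-chain Hamiltonian of a window, with ground state energy $E_W$. Below, $C$ does not depend on $N$.

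Using products over windows as trial states gives

$$H_W-a\sum_{j\in W}\psi_j\ge N\mathfrak e(a)-C .$$

Cutting the chain into windows gives $E_W\le N\mathfrak e(0)+C$. Finally, cut the ring at the ends of the windows in any family $\mathcal W$, leaving the remainder intact. Since $0\le J_xe_x\le n\bar J$,

$$H_L-E_L\ \ge\ \sum_{W\in\mathcal W}\big(H_W-E_W-2n\bar J\big)\ \ge\ \sum_{W\in\mathcal W}\Big(a\sum_{j\in W}(\psi_j^W-\varepsilon')-C\Big).$$

For $aN(\varepsilon-\varepsilon')\ge C$, this is (4.3) with weights in $\{0,a\}$. General weights are convex combinations of these. ∎

## 5. The median of the walk

We now construct a corrector for which moves rarely change $\Theta_j$. The branching of $T$ enters only here. Put

$$\Gamma_x=\sum_j\ \max_{\text{moves at }x}|\Delta\Theta_j|,\qquad\bar\Gamma=\sum_{x\in C_0}\Gamma_x .$$

**Proposition 5.1.** *Let $S\ge1$ and $\varepsilon>0$. There is a corrector $\Xi$, of some range $\ell$, such that:*

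1. *$\Xi$ is odd under $c\to-c$;*
2. *a move at $x$ changes $\Theta_j$ only if $jp\le x<jp+\ell$, and $\Gamma_x\le10S$;*
3. *$\nu(\bar\Gamma)<\varepsilon$ for all $\nu\in\mathcal M$.*

For $\ell\ge40$, let $I=\{0,\dots,\ell-1\}$. For an oriented edge $b$ of $T$, let $m(b)$ be the fraction of $y\in I$ for which $X_y$ lies beyond $b$. Let $dh(b)$ be the increment of $h$ along $b$. Let $\varphi$ equal $0$ on $[0,\frac25]$ and $1$ on $[\frac35,1]$, and be linear in between. For any vertex $o$, set

$$\Theta^{(\ell)}=h(o)+\sum_{b\text{ pointing away from }o}dh(b)\,\varphi(m(b)).\tag{5.1}$$

Since $\varphi(1-m)=1-\varphi(m)$, this does not depend on $o$. With $\varphi(m)=m$ it would be the mean height. Our choice makes it the height of a smoothed median.

Taking $o=X_{-1}$ shows that $\Xi^{(\ell)}=\Theta^{(\ell)}-h_0$ is a corrector, odd under $c\to-c$.

Call an edge *balanced* if $m(b)\in[\frac38,\frac58]$. Call $x\in I$ *active* if some edge at $X_{x-1}$ is balanced. A move at $x\notin I$ does not change $\Theta^{(\ell)}$. A move at $x\in I$ changes $m$ by $1/\ell$ on two edges at $X_{x-1}$, and on no others. Consequently

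$$|\Delta\Theta^{(\ell)}|\le\frac{10S}{\ell}\,\mathbf 1[x\in I\text{ and }x\text{ is active}].\tag{5.2}$$

**Lemma 5.2.** *For each $\nu\in\mathcal M$, the quantity $F_\ell(\nu)=\ell^{-1}\sum_{x\in I}\nu(x\text{ is active})$ tends to zero as $\ell\to\infty$.*

**Proof.** The loops whose inside contains a given bond form a chain under inclusion. Two adjacent bonds differ by exactly one loop, which is the innermost loop around the bond it contains.

By induction, $X_{y'}$ is reached from $X_y$ in two stages. First follow the colours of the loops around $y$ but not $y'$, from the inside out. Then follow those of the loops around $y'$ but not $y$, from the outside in.

In particular, either every bond lies inside infinitely many loops, or none does. We treat the two events separately.

*i) Infinitely many loops.* Fix $k$ and $x\in I$. Let $\gamma_1,\dots,\gamma_k$ be the $k$ innermost loops around the bond $x-1$, and let $U$ be the inside of $\gamma_k$. As $\ell\to\infty$, the probability that $|U|>\ell/40$ tends to zero, uniformly in $x$. Assume $|U|\le\ell/40$, and anchor the walk at a bond outside $U$. Condition on the trace and on the colours of all loops other than $\gamma_1,\dots,\gamma_k$.

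This determines the points $X_y$ with $y\in I\setminus U$. A balanced edge has at least $\frac38\ell-\frac1{40}\ell>\frac13\ell$ of these points on each side, counted with multiplicity. All edges with this property lie on one geodesic, since otherwise three disjoint parts of $T$ would together contain more than $\ell$ points. Extend this geodesic to a doubly infinite line, determined by the conditioning. If $x$ is active, $X_{x-1}$ lies on the line.

On the other hand, $X_{x-1}$ is obtained from a determined vertex by $k$ steps of simple random walk on $T$, given by the colours of $\gamma_k,\dots,\gamma_1$. Let $\operatorname{dist}$ be the distance to the line. Each step multiplies the expectation of $(3/4)^{\operatorname{dist}}$ by at most

$$\rho=\frac1n\max\Big\{\tfrac34(n-1)+\tfrac43,\ \ 2+\tfrac34(n-2)\Big\},$$

and $\rho<1$ for $n\ge3$. So $x$ is active with conditional probability at most $\rho^k$. Let $\ell\to\infty$ and then $k\to\infty$.

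*ii) Finitely many loops.* There is now a vertex $o$ from which each $X_y$ is reached by following the colours of the loops around $y$, from the outside in. Fix one of the $n$ branches at $o$, and condition on the trace.

By colour symmetry, $X_y$ lies in this branch with probability at most $1/n$. These events are independent for two bonds unless they have the same outermost loop. The probability that $y$ and $y'$ have the same outermost loop tends to zero as $|y-y'|\to\infty$.

Chebyshev's inequality and $1/n<\frac38$ now show that, with probability tending to one, every branch contains less than $\frac38$ of the points. Every edge has one side within a branch, so no edge is balanced. ∎

**Proof of Proposition 5.1.** The functions $F_\ell$ are continuous and uniformly bounded on the compact set $\mathcal M$, and they tend to zero pointwise. By dominated convergence they tend to zero weakly in $C(\mathcal M)$. Mazur's theorem gives a finite convex combination with

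$$\sup_{\mathcal M}\sum_\ell\lambda_\ell F_\ell<\frac{\varepsilon}{10S}.$$

Take $\Xi=\sum_\ell\lambda_\ell\Xi^{(\ell)}$. Property 1 is clear. Properties 2 and 3 follow from (5.2), since periodicity gives $\nu(\bar\Gamma)\le10S\sum_\ell\lambda_\ell F_\ell(\nu)$. ∎

## 6. Vanishing of the stiffness

With this corrector, the coefficient $\alpha_1$ in (3.7), which plays the role of the stiffness, can be made arbitrarily small.

**Proposition 6.1.** *Let $S\ge1$. There is $D_0$ such that $\mathrm{CB}(2^MD_0,\,e^{-3M/2})$ holds for every $M\ge1$.*

**Proof.** Let $C_1=10Sn\bar J$, and choose $\varepsilon\in(0,1)$ with

$$(16C_1+24K)\sqrt\varepsilon+4\varepsilon\le\tfrac12 .$$

Take $\Xi$ from Proposition 5.1. Since $\nu(\Xi)=0$ by colour symmetry, Proposition 4.2 applies to $\Psi=\{\bar\Gamma,\Xi,-\Xi\}$. It gives $a$ and a window size $N$, which we take with $Np\ge\ell$.

Use bumps with $\sigma=1$ and $v=\varepsilon^{-1/2}$. Choose $R$ so large that $R\ge10S$ and $R^2\ge(6C_1+3)/a$.

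Let $d_W$ be the value of $d_j$ on the window $W$, and let $W^-$ be the preceding window. For a move at a bond in $W$, (3.2) and property 2 give $|\Delta G|\le1$ and

$$(\Delta G)^2\le10S\,(d_W^2+d_{W^-}^2)\,\Gamma_x .$$

Apply (3.3), and then (4.3) with $\psi^W=\bar\Gamma$ and $u_W=3C_1(d_W^2+d_{W^-}^2)$:

$$\operatorname{Re}\,e^{-G}H_Le^{G}\ \ge\ H_L-\tfrac13(H_L-E_L)-2C_1\varepsilon\sum_jd_j^2.\tag{6.1}$$

Next apply (4.3) with $u_W=3|\dot d_W|$ and $\psi^W=\pm\Xi$, according to the sign of $\dot d_W$:

$$-\sum_j\dot d_j\Xi_j\ \ge\ -\tfrac13(H_L-E_L)-\varepsilon\sum_j|\dot d_j|.\tag{6.2}$$

Finally, (2.3) with $A_j=3\dot f_j$ gives

$$\sum_j\dot f_jQ_j\ \ge\ -\tfrac13(H_L-E_L)-3K\sum_j\dot f_j^2.\tag{6.3}$$

The sum of these three inequalities is (3.7), with $\alpha_1=2C_1\varepsilon$, $\alpha_2=3K$ and $\alpha_3=\varepsilon$. Lemma 3.1 then yields $-\log\eta\ge M(2S-\frac12)\ge\frac32M$. ∎

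Since $e^{3/2}>4$, we now have $\eta D^2\to0$ as $M\to\infty$.

## 7. Decay of correlations and the order of the transition

The last bound is strong enough to sum over the positions of charges along a loop.

**Proof of Theorem 2.1.**

*1) A bound on the torus.* Call a *mark* any point $(x,t)$ with integer $t$, and any point immediately above or below the left end of a bar. Consecutive marks on a loop are within distance $2$ of each other.

Placing $\tau^\pm$ at a mark and summing over the marks amounts to inserting the following charges: $\tau_x^\pm$ at integer times, $J_x\tau^\pm_xe_x\,dt$, and $J_xe_x\tau^\pm_x\,dt$. For a given sign, their total norm in a ball of radius $D+2$ is at most

$$V=(1+2n\bar J)(2D+5)^2 .$$

By Proposition 6.1, fix $D$ and $\eta$ such that $\mathrm{CB}(D,\eta)$ holds and $V\eta\le1/e$.

Let $r$ be large, and let $k$ be the largest even integer with $k(D+2)+5\le r$. On $\mathcal E_r(z)$, choose an arc of a loop running from $B_1(z)$ to its first exit from $B_r(z)$. Let $z_1$ be its first mark. Given $z_i$, let $z_{i+1}$ be the mark following the last mark of the arc in $B_D(z_i)$. This produces $k$ marks in their order along the arc, with mutual distances greater than $D$ and consecutive distances at most $D+2$. Give them alternating signs, beginning with $+$ in the orientation of the loop.

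Now take $m$ centres $y_1,\dots,y_m$ at mutual distances at least $2r+D$, and suppose that all the events $\mathcal E_r(y_i)$ occur. The chosen arcs are disjoint, and each carries an even number of marks. The signs therefore alternate along every loop, even if one loop contains several arcs. The weight in (2.2) is at least $n^{-m}$.

Sum over the marks, and over the two alternating sign patterns for each arc. By (3.4),

$$\mu_{L,\beta}\Big(\bigcap_{i=1}^m\mathcal E_r(y_i)\Big)\le n^L\big[2n(V\eta)^k\big]^m\le n^L\theta^m,\qquad\theta=2ne^{-k}.\tag{7.1}$$

*2) The infinite-volume states.* Take as centres the grid $z+s\mathbb Z^2$, where $s\ge2r+D$ is a multiple of $p$. It has $m_*=L\beta/s^2$ points. Let $Y$ count the centres at which $\mathcal E_r$ occurs. Summing (7.1) over subsets gives $\mu_{L,\beta}[2^Y]\le n^Le^{\theta m_*}$.

The open chain is the ring conditioned to have no bars on one bond. That event has probability at least $e^{-n\bar J\beta}$. By Jensen's inequality,

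$$\mu^{\rm open}_{L,\beta}[Y]\,\log2\ \le\ L\log n+n\bar J\beta+\theta m_* .$$

Divide by $m_*$, let $\beta\to\infty$, and then let $L\to\infty$. The removed bond may have either parity. By (P1), $\mathcal E_r(z)$ has probability at most $2\theta$ in both states. This proves assertion 1.

*3) Clusters and correlations.* A loop surrounding $z$ crosses the horizontal half-line to the right of $z$. If it does so at distance $u$, its diameter is at least $u$. Summing assertion 1 over $u$ shows that the probability that $z$ is surrounded by a loop of diameter at least $r$ is exponentially small in $r$.

Thus all loops are finite, and only finitely many surround any point. The region outside all loops is connected, since a segment between two of its points can be diverted along the finitely many outermost loops it meets. This region is the only infinite cluster. Its type, $A$ or $B$, is deterministic by ergodicity.

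Every cluster of the other type is enclosed by a loop, so its connectivities decay exponentially. By (P3), so do all truncated correlations, in space and in imaginary time. Decay in imaginary time at a common rate, for all local observables, gives the gap by the spectral theorem. After enlarging $\xi$, this is assertion 2.

*4) Odd periods.* A shift by an odd period exchanges the two measures and also exchanges $A$ and $B$. If the measures coincided, the infinite cluster would have to be of both types. So they differ. Two ordered measures with the same bar densities are equal, as a monotone coupling shows. Hence $\langle e_x\rangle_{\rm even}\ne\langle e_x\rangle_{\rm odd}$ for some $x$. ∎

**Proof of Theorem 2.2.** Assertion 1 follows from Theorem 2.1 and Proposition I.1 below.

Fix $J_0$ and $J_2$. Let $\mathcal A$ be the set of $J_1$ for which $\mu_{\rm odd}$ has an infinite $A$-cluster. Let $\mathcal B$ be the set for which $\mu_{\rm even}$ has an infinite $B$-cluster. By assertion 1 and (P2), these sets cover $(0,\infty)$, and the two measures differ exactly on $\mathcal A\cap\mathcal B$. As above, the quantum states then differ as well. Moreover, $\mathcal A$ is an increasing set and $\mathcal B$ a decreasing one.

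Constant couplings lie in the intersection, by Theorem 2.1(3). Comparison with them through (P2) shows that $\mathcal A$ contains every $J_1\ge\max(J_0,J_2)$, and that $\mathcal B$ contains every $J_1\le\min(J_0,J_2)$.

Both sets are closed. Indeed, let points of $\mathcal A$ converge to $J_1>0$. Since the constants are locally uniform, there is $r_0$ such that, at each of these points, the infinite $A$-cluster meets $B_{r_0}(0)$ with $\mu_{\rm odd}$-probability at least $\frac12$. In every larger $A$-wired box, an $A$-path then joins $B_{r_0}(0)$ to the boundary with probability at least $\frac12$. In a finite box this probability is continuous in the couplings. Passing to the limit in the couplings and then in the box gives $J_1\in\mathcal A$. The argument for $\mathcal B$ is the same.

Thus $\mathcal A\cap\mathcal B$ is a nonempty closed interval.

The ground state energy per period is concave in $J_1$. Both states attain it, so in both states $-\langle e_1+e_3\rangle$ is a supergradient. At a point of differentiability, the two states therefore have the same density of odd bars. Having the same energy, they also have the same density of even bars. Being ordered, the measures coincide.

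So the energy is non-differentiable at every point of $\mathcal A\cap\mathcal B$. A concave function has only countably many such points. The interval is therefore a single point $J_c$, which lies between $J_0$ and $J_2$. ∎

## Appendix I: Gaussian domination

The following is the argument of Dyson, Lieb and Simon [10], in the ground state form of Kennedy, Lieb and Shastry [12]. Put $\kappa=\sum_{\alpha=-S}^S\alpha^2$.

**Proposition I.1.** *For any $S\ge\frac12$, the couplings $(J_0,J_1,J_2,J_1)$ satisfy (2.3) with $p=4$ and $K=\frac\kappa2(J_0^{-1}+J_2^{-1})$.*

**Proof.** By (2.1), $e_x=\sum_iY^i_xY^i_{x+1}$ for any Hilbert–Schmidt orthonormal basis $\{Y^i\}$ of the real $n\times n$ matrices. Choose the basis to contain $c/\sqrt\kappa$. For real numbers $g_x$ indexed by the even bonds, let $E(g)$ be the lowest eigenvalue of

$$H(g)=H_L+\sum_{x\text{ even}}\frac{J_x}{2\kappa}\Big[(c_x-c_{x+1}-g_x)^2-(c_x-c_{x+1})^2\Big].$$

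Cut the ring through an even bond $x$ and the opposite bond, which is also even. The reflection in this cut preserves the couplings. Identifying the two halves by the reflection, we can write

$$H(g)=\mathsf A\otimes1+1\otimes\mathsf B-\sum_i\mathsf C_i\otimes\mathsf D_i$$

with real matrices. For the colour term of a cut bond, the two factors are $\sqrt{J_x/\kappa}\,(c_x-g_x)$ and $\sqrt{J_x/\kappa}\,c_{x+1}$.

Take a real ground state with Schmidt decomposition $\sum_ks_k\,u_k\otimes v_k$. Use $\sum s_ku_k\otimes u_k$ and $\sum s_kv_k\otimes v_k$ as trial states for the two Hamiltonians obtained by reflecting one half. The Schwarz inequality gives

$$2E(g)\ge E(g')+E(g'').\tag{I.1}$$

Here $g'$ and $g''$ vanish on the two cut bonds. Each agrees with $g$ on one half, and equals minus its mirror image on the other half.

The function $E(g)$ tends to infinity with $g$, so it has minimizers. Choose one with the largest number of zero entries. If $g_x\ne0$, cut through $x$. By (I.1) both $g'$ and $g''$ are minimizers, and one of them has more zeros than $g$. This is a contradiction, so $H(g)\ge E_L$ for all $g$.

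For even $x$ we have $c_x-c_{x+1}=S^3_x+S^3_{x+1}$. Taking $g_x=-\kappa A_j/J_x$ on the two even bonds of cell $j$ gives (2.3). ∎
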